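# A Continuum Spinor Representation for Loop Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Livine and Tambornino mapped the loop quantum gravity Hilbert space of each graph onto holomorphic functions of spinors. They asked whether the continuum limit is a space of square-integrable functions as well. We answer this question for every compact connected gauge group, working with piecewise analytic paths. We construct a compact space of spinor connections, a probability measure on it, and an explicit unitary map from the Ashtekar–Lewandowski Hilbert space onto the closure of the holomorphic polynomials. The map is gauge and diffeomorphism covariant, and refinement of graphs becomes matrix multiplication. It is the usual edge-by-edge spinor map, corrected by a finite matrix wherever one edge continues another analytically. We prove that a correction is unavoidable: for a non-abelian group, no edge-by-edge spinor map is realized by a positive measure, even on gauge-invariant states alone.

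## 1 Introduction

Loop quantum gravity builds its state space in two steps [1]. A graph $\gamma$ with $E$ edges carries the Hilbert space $\mathcal H_\gamma=L^2(G^E)$, with $G=\mathrm{SU}(2)$, and these spaces are then glued into an inductive limit $\mathcal H$. The limit is again a function space, $\mathcal H=L^2(\bar{\mathcal A},\mu_{\rm AL})$, so that one measure on one space of generalized connections serves all graphs [2].

The spinor formalism [3, 4] replaces the holonomy and flux of an edge by two spinors, which describe a twisted geometry. Livine and Tambornino [5] constructed unitary maps $\mathcal T_\gamma$ from $\mathcal H_\gamma$ onto Bargmann spaces of these spinors. They then defined a continuum spinor space by transporting the embeddings $\mathcal H_\gamma\subset\mathcal H_{\gamma'}$ through the maps $\mathcal T_\gamma$. In their section 4.1 they left two questions open. Can the embeddings be described intrinsically, by projections between spaces of spinors? Is the limit a space of square-integrable functions on some space of geometries? Later work on the quantum theory [6, 7] stays on a fixed graph, and [7] refers back to [5] for the continuum. To our knowledge both questions have remained open.

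The answer depends on the places where one edge of a graph is the analytic continuation of another. We call these places *junctions*. For any compact connected Lie group $G$ we prove three results.

- **A.** There is a probability space $(X,\mu)$ of spinor connections, and $\mathcal H$ is mapped unitarily onto the closure of the holomorphic polynomials in $L^2(X,\mu)$. On graphs without junctions the map is that of [5], written for unit spinors. At each junction it contains one explicit extra matrix.
- **B.** The measure is determined by the map on graphs without junctions, together with the orthogonality of states with different edge labels.
- **C.** For non-abelian $G$, no map that acts edge by edge on all graphs has such a realization, whatever normalization is chosen on each edge. In particular, the uncorrected family $\{\mathcal T_\gamma\}$ has none.

The closest earlier result in the continuum is the extension of Hall's transform [8] by Ashtekar, Lewandowski, Marolf, Mourão and Thiemann [9], which uses complexified holonomies. Their transform for $\mu_{\rm AL}$ is not diffeomorphism covariant, and their covariant transforms replace $\mu_{\rm AL}$ by a Baez measure. Our map keeps both $\mu_{\rm AL}$ and covariance.

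Several ingredients are known. For semisimple $G$, our edge variables form Vinberg's asymptotic semigroup [10], which Manon [11] has attached to the edges of a fixed graph to degenerate character varieties. The single-edge map for general $G$ is, up to normalization, Gindikin's horospherical Cauchy transform [12]; see also [13]. The idea of building a measure from random group elements at the ends of edges is due to Baez [14]. We obtain unitarity by a polar decomposition, as in the restriction principle [15] and the Stratonovich–Weyl calculus [16]. What is new is the continuum statement A–C.

We begin with a single edge in section 2 and construct $(X,\mu)$ in section 3. Section 4 proves A and B and works out the case of $\mathrm{SU}(2)$. Section 5 proves C. The appendix treats the matrix that appears at junctions.

## 2 Spinor variables on a single edge

### 2.1 Spinors as singular matrices

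The spinors $z,\tilde z\in\mathbb C^2$ of an edge enter a $\mathrm U(1)$-invariant holomorphic function only through the matrix $M_{AB}=z^A\tilde z^B$. This matrix ranges over all solutions of $\det M=0$. Let $M^j$ be its $2j$-th symmetric power and let $d_j=2j+1$. The map of [5] reads

$$\mathcal T D^j_{mn}=\frac{M^j_{mn}}{(2j)!\sqrt{d_j}} .\tag{1}$$

Under the Gaussian measure, $r=\|z\|$ is independent of $z/r$ and has density $2r^3e^{-r^2}$, so the mean of $r^{4j}$ is $(2j+1)!$. We therefore preserve scalar products if we restrict a polynomial of spin $j$ to unit spinors and multiply it by $(2j+1)!$. This turns (1) into

$$D^j_{mn}\mapsto\sqrt{d_j}\,M^j_{mn}.\tag{2}$$

We use this normalization, and restore the Gaussian norms in section 4.4.

Two such matrices multiply as $M_1M_2=(\tilde z_1\cdot z_2)\,z_1\tilde z_2^{\,T}$. The scalar factor was noticed in [5] and read as a failure of the group law. The product is nevertheless associative, and this is enough for refining graphs.

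### 2.2 An arbitrary gauge group

Let $T\subset G$ be a maximal torus and $\Lambda$ the set of dominant weights. For $\lambda\in\Lambda$, let $D^\lambda$ be the irreducible representation on $V_\lambda$, with dimension $d_\lambda$ and unit highest weight vector $v_\lambda$. We write $uv$ for $D^\lambda(u)v$, and $av_\lambda=a^\lambda v_\lambda$ for $a\in T$. Let $w\in G$ represent the longest Weyl group element. Then $wv_\lambda$ is a lowest weight vector, and the dual of $V_\lambda$ is $V_{\lambda^*}$ with $\lambda^*=-w\lambda$.

Define $\Omega$ as the set of families $M=(M^\lambda)_{\lambda\in\Lambda}$ of the form

$$M^\lambda=\tau(\lambda)\,|uv_\lambda\rangle\langle u'v_\lambda| ,\qquad u,u'\in G,\tag{3}$$

where $\tau:\Lambda\to\mathbb C$ satisfies $\tau(0)=1$ and $\tau(\lambda+\sigma)=\tau(\lambda)\tau(\sigma)$. For $\mathrm{SU}(2)$ this is the set of singular matrices above.

The vector $v_\lambda\otimes v_\sigma$ generates a copy of $V_{\lambda+\sigma}$ in $V_\lambda\otimes V_\sigma$. With respect to this copy and its orthogonal complement,

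$$M^\lambda\otimes M^\sigma=M^{\lambda+\sigma}\oplus0 .\tag{4}$$

The linear span of the entries $M^\lambda_{mn}$ is thus an algebra. We call its elements *holomorphic polynomials*.

The overlap $\langle u'v_\lambda|uv_\lambda\rangle$ is multiplicative in $\lambda$, so $\Omega$ is closed under the product $(M_1M_2)^\lambda=M_1^\lambda M_2^\lambda$. Reversal of an edge is modelled on the identity $D^\lambda(g^{-1})=D^{\lambda^*}(g)^T$. We set

$$(M^\vee)^\lambda:=(M^{\lambda^*})^T=\tau(\lambda^*)\,|u'wv_\lambda\rangle\langle uwv_\lambda| .$$

This is an involution of $\Omega$ that reverses products.

### 2.3 Unit spinors and their composition

Let $\Omega^1\subset\Omega$ be the subset on which $|\tau|\equiv1$. Such a $\tau$ extends to a character of the weight lattice. Hence $\tau(\lambda)=a^\lambda$ for some $a\in T$, and $a$ can be absorbed into $u$. We denote the element with $\tau\equiv1$ by $[u,u']$.

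The rays of the vectors $uv_\lambda$ determine the coset $uT$. The only redundancy is therefore $[u,u']=[ua,u'a]$, and $\Omega^1=(G\times G)/T$ is compact.

Each end of the edge carries a *flag*, that is, a point of $G/T$. The initial flag of $M=[u,u']$ is $uT$. Its final flag is $u'wT$, the initial flag of $M^\vee$. We call $uT$ and $uwT$ *opposite*. This relation is symmetric and is preserved by the left action of $G$.

Now $|\langle u_1'v_\lambda|u_2v_\lambda\rangle|=1$ holds for all $\lambda$ exactly when $u_1'T=u_2T$. For $M_1,M_2\in\Omega^1$ we conclude that

$$M_1M_2\in\Omega^1\iff\text{the final flag of }M_1\text{ is opposite to the initial flag of }M_2 .\tag{5}$$

In that case the product has the form $[u_0,u_1][u_1,u_2]=[u_0,u_2]$, so it keeps the two outer flags.

## 3 Spinor connections

### 3.1 Graphs and junctions

Let $\Sigma$ be a real analytic manifold of dimension at least two. An *edge* is an oriented compact arc inside an embedded analytic curve. A *graph* is a finite set of edges that meet only at their endpoints. Loops and paths with corners consist of several edges. We write $\gamma'\ge\gamma$ if every edge of $\gamma$ is a concatenation of edges of $\gamma'$ and their inverses. This makes the graphs a directed set [2, 9].

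A *line germ* is a point of $\Sigma$ together with the germ of an unoriented analytic curve through it. Each end of an edge determines a line germ by analytic continuation. Let $L(\gamma)$ be the set of line germs of the ends of $\gamma$, and let $s(e),t(e)\in L(\gamma)$ be those of the initial and final end of $e$.

A line germ has two sides, so each $\ell\in L(\gamma)$ carries one or two ends of $\gamma$. If it carries two, it is a *junction*. A graph without junctions may still have corners and vertices of any valence.

A *spinor connection* assigns an element $M_e\in\Omega$ to every edge in $\Sigma$, subject to

$$M_{e^{-1}}=M_e^\vee,\qquad M_{e_1e_2}=M_{e_1}M_{e_2}\quad\text{whenever }e_1e_2\text{ is an edge}.\tag{6}$$

These rules define projections $p_{\gamma\gamma'}:\Omega^{\gamma'}\to\Omega^\gamma$ for $\gamma'\geq\gamma$. The space $\bar\Omega$ of spinor connections is their projective limit. We define

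$$X:=\{M\in\bar\Omega:\ M_e\in\Omega^1\text{ for all }e\},$$

$$X_\gamma:=\{M\in(\Omega^1)^\gamma:\ \text{the two flags at each junction are opposite}\}.$$

Consecutive pieces of an edge form a junction, so by (5) the projection $p_{\gamma\gamma'}$ maps $X_{\gamma'}$ into $X_\gamma$.

Every $M\in X$ restricts to a point of $X_\gamma$. Indeed, by (5) the flag at one end of an edge does not change when the edge is shortened from its other end. After shortening, two edges at a junction compose to an edge, and (5) makes their flags opposite. Conversely, a consistent family of points of the $X_\gamma$ defines a point of $X$. Hence $X$ is the projective limit of the compact spaces $X_\gamma$.

For $\mathrm{SU}(2)$ a flag is a unit normal $n\in S^2$, and its opposite is $-n$. The holonomy $g_e=uu'^{-1}$ transports the final normal of $e$ to minus the initial one. Given the two normals, what remains of $M_e$ is the twist angle of [3]. A point of $X$ thus specifies the normals and twist angles of a twisted geometry on all graphs at once. The areas are conjugate to the twist angles and will appear as the degrees of the wave functions.

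### 3.2 The measure

The compact group $\Gamma_\gamma:=G^{L(\gamma)}\times T^\gamma$ acts on $X_\gamma$ by

$$M_e^\lambda\mapsto a_e^\lambda\;D^\lambda(h_{s(e)})\,M_e^\lambda\,D^\lambda(h_{t(e)})^{-1}.\tag{7}$$

The action is transitive. The element $h_\ell$ moves one flag at $\ell$ to any prescribed position, and the second flag, if present, stays opposite. Once all flags are fixed, $M_e=[ua,u']$ is determined up to $a\in T$, and $a_e$ moves $a$ freely. So $X_\gamma$ has a unique $\Gamma_\gamma$-invariant probability measure $\mu_\gamma$.

Let $\gamma'\ge\gamma$. We define a surjective homomorphism $\Gamma_{\gamma'}\to\Gamma_\gamma$ by forgetting $h_\ell$ for $\ell\notin L(\gamma)$ and multiplying the torus elements along each edge of $\gamma$. On a reversed piece, $a$ is first replaced by the element $a^*\in T$ with $(a^*)^\lambda=a^{\lambda^*}$.

The projection $p_{\gamma\gamma'}$ is equivariant for this homomorphism, because $h_\ell$ cancels between consecutive pieces. It is therefore surjective, and the image of $\mu_{\gamma'}$ is $\Gamma_\gamma$-invariant. Thus

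$$(p_{\gamma\gamma'})_*\mu_{\gamma'}=\mu_\gamma .$$

On a projective family of compact Hausdorff spaces with surjective projections, consistent regular Borel probability measures are the marginals of a unique such measure on the limit [2]. This gives the measure $\mu$ on $X$.

A generalized gauge transformation is the special case of (7) in which $a_e=1$ and $h_\ell$ depends only on the base point of $\ell$. An analytic diffeomorphism permutes graphs and line germs and respects (7). Both therefore preserve $\mu$.

## 4 The continuum Hilbert space in terms of spinors

Let $\mathrm{Pol}$ be the algebra generated by the functions $(M_e^\lambda)_{mn}$, for all edges $e$. We define the continuum spinor space as

$$H^2(X,\mu):=\text{the closure of }\mathrm{Pol}\text{ in }L^2(X,\mu).$$

This definition makes no reference to $\mathcal H$. A function on a small graph is regarded as a function on a larger one by substituting (6).

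### 4.1 The holomorphic part of a cylindrical function

For a labelling $\boldsymbol\lambda=(\lambda_e)$ of $\gamma$, put $d_{\boldsymbol\lambda}=\prod_ed_{\lambda_e}$ and $W_{\boldsymbol\lambda}=\bigotimes_e\mathrm{End}(V_{\lambda_e})$, with the Hilbert–Schmidt product. A vector $\psi\in W_{\boldsymbol\lambda}$ defines two functions,

$$f_\psi(g)=\Big\langle\psi\Big|\bigotimes_eD^{\lambda_e}(g_e)\Big\rangle,\qquad F_\psi(M)=\Big\langle\psi\Big|\bigotimes_eM_e^{\lambda_e}\Big\rangle .\tag{8}$$

By the Peter–Weyl theorem, the $f_\psi$ span a dense subspace $\mathrm{Cyl}_\gamma\subset\mathcal H_\gamma$. Different labellings are orthogonal, and within one labelling $\langle f_\psi,f_\phi\rangle=\langle\phi|\psi\rangle/d_{\boldsymbol\lambda}$. The union $\mathrm{Cyl}$ of the spaces $\mathrm{Cyl}_\gamma$ is dense in $\mathcal H$.

Define the linear map $\mathcal Sf_\psi:=F_\psi$. To rewrite $f_\psi$ on a larger graph one uses only

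$$D^\lambda(g_1g_2)=D^\lambda(g_1)D^\lambda(g_2),\qquad D^\lambda(g^{-1})=D^{\lambda^*}(g)^T,\qquad D^0=1,$$

and each edge of the larger graph occurs at most once. The matrices $M^\lambda$ obey the same three rules. So $\mathcal S$ is independent of the graph, and by (4) it maps $\mathrm{Cyl}$ onto $\mathrm{Pol}$.

The map $\mathcal S$ is not isometric. Its defect is described by the following operator on $V_\lambda\otimes V_\sigma$:

$$B_{\lambda\sigma}:=d_\lambda d_\sigma\int_Gdu\;|uv_\lambda\otimes uwv_\sigma\rangle\langle uv_\lambda\otimes uwv_\sigma| .\tag{9}$$

We show in the appendix that $B_{\lambda\sigma}$ is positive definite, commutes with $G$, and is symmetric under exchange of the two factors. For $\mathrm{SU}(2)$ its eigenvalue on the subspace of total spin $J$ in $V_j\otimes V_k$ is

$$b^J_{jk}=\frac{(2j+1)!\,(2k+1)!}{(j+k+J+1)!\,(j+k-J)!}.\tag{10}$$

Identify $\mathrm{End}(V_\lambda)$ with $V_\lambda\otimes V_{\lambda^*}$, so that $W_{\boldsymbol\lambda}$ has one tensor factor for each end of an edge. Let $B$ be the operator on $W_{\boldsymbol\lambda}$ that acts by (9) on the two factors at each junction, and by the identity on all other factors. We claim that

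$$\int_Xd\mu\;\overline{F_\psi}\,F_\phi=\frac{\langle\phi|B|\psi\rangle}{d_{\boldsymbol\lambda}^{\,2}}\qquad(\psi,\phi\in W_{\boldsymbol\lambda}),\tag{11}$$

and that different labellings are orthogonal.

Orthogonality holds because different labellings transform under different characters of $T^\gamma$. To obtain (11), note that $[u,u']^\lambda$ corresponds, up to a phase, to $uv_\lambda\otimes u'wv_{\lambda^*}$. In other words, each end carries the coherent state of its own flag. Write $\mu_\gamma$ as the image of the Haar measure of $\Gamma_\gamma$, starting from a point with flag $T$ at each single end and flags $T,wT$ at each junction. Then, up to a phase,

$$\bigotimes_eM_e^{\lambda_e}=\bigotimes_{\ell\in L(\gamma)}h_\ell\,\xi_\ell ,$$

where $\xi_\ell=v_\lambda$ at a single end with factor $V_\lambda$, and $\xi_\ell=v_\lambda\otimes wv_\sigma$ at a junction with factors $V_\lambda,V_\sigma$. The $h_\ell$ are independent and Haar distributed. The mean of $|h_\ell\xi_\ell\rangle\langle h_\ell\xi_\ell|$ is $1/d_\lambda$ in the first case and $B_{\lambda\sigma}/(d_\lambda d_\sigma)$ in the second. Since each edge has two ends, the product of these means is $B/d_{\boldsymbol\lambda}^2$. This proves (11).

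### 4.2 A unitary map

**Theorem A.** *The prescription*

$$\mathcal Uf_\psi:=\sqrt{d_{\boldsymbol\lambda}}\;F_{B^{-1/2}\psi}\tag{12}$$

*does not depend on the graph used to represent $f_\psi$. It extends to a unitary map $\mathcal U:\mathcal H\to H^2(X,\mu)$ that intertwines generalized gauge transformations and analytic diffeomorphisms. On a graph without junctions, $\mu_\gamma$ is a product measure and $\mathcal U$ acts on each edge by $D^\lambda_{mn}\mapsto\sqrt{d_\lambda}\,M^\lambda_{mn}$.*

For the proof, define an operator on $\mathrm{Cyl}_\gamma$ by $K_\gamma f_\psi:=f_{B\psi}/d_{\boldsymbol\lambda}$. It is diagonalizable with strictly positive eigenvalues, and (11) says that

$$\langle\mathcal Sf,\mathcal Sf'\rangle_\mu=\langle f,K_\gamma f'\rangle\qquad(f,f'\in\mathrm{Cyl}_\gamma).\tag{13}$$

The main point is that these operators are cylindrically consistent. Let $\gamma'\ge\gamma$. A function in $\mathrm{Cyl}_{\gamma'}$ belongs to $\mathrm{Cyl}_\gamma$ exactly when

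1. it has the trivial label on all edges of $\gamma'$ not contained in $\gamma$, and
2. it is invariant under $(g_1,g_2)\mapsto(g_1h^{-1},hg_2)$ for any two consecutive pieces of an edge of $\gamma$.

The operator $K_{\gamma'}$ preserves labels. The transformation in the second condition is the diagonal action of $G$ on the two factors at one junction, and this action commutes with $B$. Hence $K_{\gamma'}$ maps $\mathrm{Cyl}_\gamma$ into itself.

The left side of (13) does not depend on the graph. For $f'\in\mathrm{Cyl}_\gamma$, the vector $K_{\gamma'}f'-K_\gamma f'$ therefore lies in $\mathrm{Cyl}_\gamma$ and is orthogonal to it, so it vanishes.

We obtain a single operator $K$ on $\mathrm{Cyl}$, diagonalizable with strictly positive eigenvalues. Formula (12) is $\mathcal U=\mathcal SK^{-1/2}$, which is independent of the graph. By (13) it is isometric. Its range is $\mathrm{Pol}$, because $K^{-1/2}$ is a bijection of $\mathrm{Cyl}$. So it extends to a unitary map onto $H^2(X,\mu)$.

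Gauge transformations and diffeomorphisms preserve both scalar products and are intertwined by $\mathcal S$. By (13) they commute with $K$, so $\mathcal U$ intertwines them as well. Finally, without junctions we have $X_\gamma=(\Omega^1)^\gamma$ and $B=1$, and $\Gamma_\gamma$ is a product over edges. This completes the proof.

In particular, $\mathcal U$ maps the gauge-invariant part of $\mathcal H$ onto the gauge-invariant part of $H^2(X,\mu)$.

### 4.3 Uniqueness of the measure

The restriction to $X$, and with it the matching of flags at junctions, is forced by the normalization (2).

**Theorem B.** *Let $\nu$ be a probability measure on $\bar\Omega$, on the $\sigma$-algebra generated by the $M_e$, for which all holomorphic polynomials are square-integrable. Suppose that*

*(i) on every graph without junctions, $f_\psi\mapsto\sqrt{d_{\boldsymbol\lambda}}\,F_\psi$ is an isometry into $L^2(\nu)$;*

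*(ii) on every graph, polynomials with different labellings are orthogonal.*

*Then the marginal $\nu_\gamma$ equals $\mu_\gamma$ for every graph $\gamma$.*

To see this, apply (i) to one edge and sum over matrix entries. This gives $\int|\tau_e(\lambda)|^2d\nu=1$ for all $\lambda$. The same equation for $2\lambda$ reads $\int|\tau_e(\lambda)|^4d\nu=1$. So $|\tau_e(\lambda)|^2$ has zero variance, and since $\Lambda$ is countable, $M_e\in\Omega^1$ almost surely for each $e$. The shortening argument of section 3.1 uses only finitely many edges. It therefore shows that $\nu_\gamma$ is carried by $X_\gamma$.

By the Stone–Weierstrass theorem, the products $\overline{F_\psi}F_\phi$ span a dense subspace of $C(X_\gamma)$. Thus (i) gives $\nu_\gamma=\mu_\gamma$ when $\gamma$ has no junctions, and (ii) shows that every $\nu_\gamma$ is invariant under $T^\gamma$.

A $T^\gamma$-invariant measure on $X_\gamma$ is determined by the joint distribution of the flags, one for each $\ell\in L(\gamma)$. Choose one end at each $\ell$ and keep only a short piece of the edge at that end. These pieces form a graph without junctions that almost surely carries the same flags. Their distribution is therefore the same for $\nu$ and $\mu$, which proves the theorem.

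### 4.4 The case of SU(2)

**Holomorphic extension.** Every state in $\mathcal H_\gamma$ gives a convergent holomorphic function, even if it contains infinitely many spins. The eigenvalue (10) decreases with $J$, so

$$b^J_{jk}\ \ge\ \frac{d_jd_k}{2j+2k+1}\binom{2j+2k}{2j}^{-1}\ge\ 2^{-2j-2k}.$$

Hence $B\ge\prod_e4^{-2j_e}$. Together with (8) and (11), this gives

$$|F_\psi(M)|\le\|F_\psi\|_\mu\prod_ed_{j_e}\big(2\|M_e\|\big)^{2j_e}\qquad(M\in\Omega^\gamma).$$

The spin expansion of any element of $\mathcal U\mathcal H_\gamma$ thus converges locally uniformly on the domain $\|M_e\|<1/2$. Its sum is holomorphic and determines the state.

**Gaussian spinors.** The norms removed in section 2.1 can be restored. Attach to each side $\kappa$ of each line germ an independent variable $r_\kappa$ with density $2r^3e^{-r^2}$. For a state $f$ with definite spins on the edges and definite total spin $J$ at each junction, set

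$$\widetilde{\mathcal U}f:=\Big(\prod_\kappa\frac{r_\kappa^{2j_\kappa}}{\sqrt{(2j_\kappa+1)!}}\Big)\,\mathcal Uf .$$

The product runs over the ends of the graph, omitting those at junctions with $J=0$.

Refinement adds only ends of spin zero and ends at junctions with $J=0$, so it does not change the prefactor. The prefactor has norm one, and states with different spins or different $J$ have orthogonal images under $\mathcal U$. Therefore $\widetilde{\mathcal U}$ is an isometry of $\mathcal H$ into a single $L^2$ space. On a graph without junctions, the matrices $M_e$ multiplied by the norms at their two ends are distributed as $z_e\tilde z_e^{\,T}$ with independent Gaussian spinors. There $\widetilde{\mathcal U}$ is exactly the map $\mathcal T_\gamma$ of [5].

**Operators.** Transport $K$ to the polynomials by $\mathcal S$. An operator $O$ on $\mathrm{Cyl}_\gamma$ then becomes

$$\mathcal UO\,\mathcal U^{-1}=K^{-1/2}(\mathcal SO\mathcal S^{-1})K^{1/2}.$$

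For a flux, $\mathcal SO\mathcal S^{-1}$ is the holomorphic vector field that generates left or right multiplication of $M_e$.

The holonomy $(g_e)_{AB}$ splits into parts $g^\pm_{AB}$ that change $j_e$ by $\pm\frac12$. By (4), $\mathcal Sg^+_{AB}\mathcal S^{-1}$ is multiplication by $(M_e)_{AB}$. Since $\bar g=\epsilon g\epsilon^{-1}$, with $\epsilon$ the antisymmetric tensor, $g^-_{AB}$ is the adjoint of $(\epsilon g^+\epsilon^{-1})_{AB}$ on $\mathcal H_\gamma$. If neither end of $e$ is at a junction, the raising part acts on spin $j$ as $\sqrt{(2j+2)/(2j+1)}\,(M_e)_{AB}$. After the rescaling of section 2.1, this is the symmetric ordering of [7].

### 4.5 Examples

- **A divided edge.** Let $e=e_1e_2$. On the divided graph, $D^\lambda_{mn}(g_1g_2)$ has $d_{\boldsymbol\lambda}=d_\lambda^2$ and carries the invariant vector at the junction. The eigenvalue of $B_{\lambda\lambda^*}$ on that vector is $d_\lambda$. So (12) gives $\sqrt{d_\lambda}\,(M_1M_2)^\lambda_{mn}$, in agreement with the undivided edge. Without $B$ the two expressions would differ by $\sqrt{d_\lambda}$.

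- **A Wilson loop.** Let $\alpha$ be a simple loop of $N$ edges, with $N-k$ junctions and $k$ other vertices. Let $M_\alpha$ be the ordered product along $\alpha$, and $\chi_\lambda$ the character. The same count gives $\mathcal U\chi_\lambda(g_\alpha)=d_\lambda^{k/2}\,\mathrm{Tr}\,M^\lambda_\alpha$. For a closed analytic curve, $k=0$ and this function is a pure phase on $X$.

## 5 Edge-by-edge maps and gauge invariance

One might hope to avoid the matrix $B$ by changing the normalization or the measure, or by keeping only gauge-invariant states. We now exclude all three possibilities at once.

By Schur's lemma, every $G\times G$-covariant map from matrix elements to holomorphic polynomials on one edge has the form $D^\lambda_{mn}\mapsto c_\lambda M^\lambda_{mn}$. This includes (1), the alternative normalizations in appendix D of [5], and heat kernel weights. We allow the constants to depend on the edge in an arbitrary way, and we assume no symmetry of the measure.

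**Theorem C.** *Let $G$ be non-abelian. There is no positive measure space $(Y,\nu)$, with measurable maps $M_e:Y\to\Omega$ and constants $c_\lambda(e)$, $c_0(e)=1$, for which*

$$\mathcal Wf_\psi=\Big(\prod_{e\in\gamma}c_{\lambda_e}(e)\Big)F_\psi(M)\qquad\text{on all graphs }\gamma\tag{14}$$

*defines an isometry from the gauge-invariant part of $\mathrm{Cyl}$ into $L^2(Y,\nu)$.*

An extra weight function $\rho_\gamma$ on the right of (14) would not help. It would equal $\mathcal W1$ for every graph, so it could be absorbed into $\nu$.

Suppose that such data exist. Since $\mathcal W1=1$, the measure $\nu$ is a probability measure. Choose $\sigma$ with $d_\sigma>1$ and put $\lambda=\sigma+\sigma^*$. Then $d_\lambda>1$, and the labels $\lambda$ and $2\lambda$ are unchanged when an edge is reversed. As $V_{2\lambda}$ lies in the symmetric square of $V_\lambda$,

$$q:=\frac{d_{2\lambda}}{d_\lambda^2}\le\frac{d_\lambda+1}{2d_\lambda}\le\frac34 .$$

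We derive a contradiction by considering three kinds of graph.

### One loop

Let $\alpha$ be a simple loop, and put $y_\alpha:=|\mathcal W\chi_\lambda(g_\alpha)|^2$. Both $\chi_\lambda(g_\alpha)$ and $\chi_{2\lambda}(g_\alpha)$ have norm one. So $c_\lambda$ and $c_{2\lambda}$ do not vanish on the edges of $\alpha$, and we can define

$$\varphi(e):=\log\left|\frac{c_\lambda(e)^2}{c_{2\lambda}(e)}\right|^2,\qquad\Phi(\alpha):=\sum_{e\subset\alpha}\varphi(e).$$

Here each edge has the orientation it carries in the graph. By (4), $\mathrm{Tr}\,M_\alpha^{2\lambda}=(\mathrm{Tr}\,M_\alpha^\lambda)^2$. Isometry then gives

$$\int y_\alpha\,d\nu=1,\qquad\int y_\alpha^2\,d\nu=e^{\Phi(\alpha)} .\tag{15}$$

The Cauchy–Schwarz inequality implies $\Phi(\alpha)\ge0$. Moreover, $y_\alpha$ does not depend on how $\alpha$ is divided into edges. Hence $\varphi(e_1e_2)=\varphi(e_1)+\varphi(e_2)$ for every edge $e_1e_2$ that lies on a simple loop.

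### Two adjacent loops

Let $\alpha=pa$ and $\beta=pb$, where $p,a,b$ are three simple paths that meet only at their two common endpoints. Let $\Pi$ project $V_\lambda\otimes V_\lambda$ onto $V_{2\lambda}$. The function

$$f=\mathrm{Tr}\big[D^{2\lambda}(g_p)\,\Pi\,\big(D^\lambda(g_a)\otimes D^\lambda(g_b)\big)\,\Pi\big]$$

is gauge invariant. It has the label $2\lambda$ on $p$ and the label $\lambda$ on $a$ and $b$. Schur orthogonality, first for $G$ and then for the irreducible representation $V_\lambda\otimes V_\lambda$ of $G\times G$, gives

$$\|f\|^2=\frac1{d_{2\lambda}}\int dg_a\,dg_b\,\big\|\Pi\big(D^\lambda(g_a)\otimes D^\lambda(g_b)\big)\Pi\big\|_{\rm HS}^2=\frac1{d_{2\lambda}}\frac{(\mathrm{Tr}\,\Pi)^2}{d_\lambda^2}=q .$$

By (4), the polynomial associated with $f$ is $\mathrm{Tr}\,M^\lambda_\alpha\;\mathrm{Tr}\,M^\lambda_\beta$. Write $\varphi(p)$ for the sum of $\varphi$ over the edges of $p$. Comparing the constants in (14), we find

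$$\int y_\alpha y_\beta\,d\nu=q\,e^{\varphi(p)} .\tag{16}$$

Let $\delta=\max(\Phi(\alpha),\Phi(\beta))$. The third loop $ab^{-1}$ also has $\Phi\ge0$, so

$$2\varphi(p)=\Phi(\alpha)+\Phi(\beta)-\Phi(ab^{-1})\le2\delta .$$

Equations (15) and (16) now imply

$$4=\Big(\int(y_\alpha+y_\beta)\,d\nu\Big)^2\le\int(y_\alpha+y_\beta)^2\,d\nu\le2(1+q)\,e^\delta .$$

Therefore, however small the two loops are,

$$\Phi(\alpha)+\Phi(\beta)\ \ge\ \delta\ \ge\ \log\tfrac87 .\tag{17}$$

### A fine grid

Take a coordinate square $Q=[0,1]^2$ in an analytic chart of $\Sigma$. Let $e_x$ and $e'_x$ be the horizontal and vertical segments that cross it at position $x\in(0,1)$. Orient all segments by increasing coordinate. The interval is uncountable, so there is an integer $C$ such that $|\varphi(e_x)|+|\varphi(e'_x)|\le C$ for infinitely many $x$.

Choose $2N-1$ of these values. The corresponding segments cut $Q$ into $4N^2$ plaquettes, which can be grouped into $2N^2$ adjacent pairs. Each interior edge of this grid belongs to two plaquettes, and each boundary edge to one. By (17) and the additivity of $\varphi$,

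$$2N^2\log\tfrac87\ \le\sum_{\text{plaquettes }\alpha}\Phi(\alpha)\ \le\ \Phi(\partial Q)+2(2N-1)\,C .$$

This fails for large $N$, which proves Theorem C.

The argument uses (14) at the junctions along the grid lines, which is where (12) departs from it. For abelian $G$ there is no obstruction: then $B=1$, and (12) itself acts edge by edge.

## 6 Conclusion

The kinematical Hilbert space of loop quantum gravity has a spinor representation over a single probability space, for every compact connected gauge group. The points of this space are spinor connections, its projections are matrix products, and the states form the closure of the holomorphic polynomials. The measure needs no background metric. The unitary map departs from that of [5] only at junctions, through the matrix $B^{-1/2}$, and Theorem C shows that some departure is necessary for every non-abelian group.

The construction is kinematical, and it relies on each end of an edge having a unique continuation. We have therefore proved covariance under analytic diffeomorphisms only. In the semianalytic category, which is the one used in [5], an edge has many continuations. Theorem C still holds there, since it uses only analytic edges. Whether Theorem A has a version covariant under semianalytic diffeomorphisms remains open.

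## Appendix: The junction operator

Put $\xi=v_\lambda\otimes wv_\sigma$. The operator (9) is nonnegative, and it commutes with $G$ by invariance of the Haar measure. The substitution $u\to uw$ exchanges the roles of the two factors, because $w^2\in T$ acts on $v_\sigma$ by a phase.

The kernel of $B_{\lambda\sigma}$ is the orthogonal complement of the span $Z$ of the orbit $G\xi$. The space $Z$ is invariant under the complexified Lie algebra. Raising operators annihilate $v_\lambda$ and generate $V_\sigma$ from $wv_\sigma$, so $Z\supset v_\lambda\otimes V_\sigma$. Acting with $u\in G$ gives $Z\supset uv_\lambda\otimes V_\sigma$, and these subspaces span $V_\lambda\otimes V_\sigma$. Hence $B_{\lambda\sigma}$ is positive definite.

Suppose an irreducible representation of dimension $d$ occurs exactly once in $V_\lambda\otimes V_\sigma$, with projector $P$. By Schur's lemma, $B_{\lambda\sigma}$ acts on it as the number $d_\lambda d_\sigma\|P\xi\|^2/d$. For $\sigma=\lambda^*$ and the invariant vector, $\|P\xi\|^2=1/d_\lambda$, so the eigenvalue is $d_\lambda$.

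For $\mathrm{SU}(2)$ all multiplicities are one, and $\|P\xi\|^2$ is the square of a Clebsch–Gordan coefficient with the closed form [17]

$$\langle j,j;\,k,-k\,|\,J,j-k\rangle^2=\frac{(2J+1)\,(2j)!\,(2k)!}{(j+k+J+1)!\,(j+k-J)!}.$$

Multiplying by $d_jd_k/(2J+1)$ gives (10).
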